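\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofend}{\hfill$\square$}
\begin{document}
\title{Inversions of the diffusive Hall current in every sector of field orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the master equation for carriers in a square lattice subject to magnetic and electric fields. Earlier simulations of this equation found that the Hall current is inverted when a strong electric field points along the lattice diagonal. We derive this effect and prove that inversions occur throughout the circle of orientations. Above the critical field $2\pi|\alpha|J$ every rational orientation carries a resonance, whose shape we find exactly in the limit of weak relaxation. As the relaxation rate tends to zero, the number of inversions in any interval of such orientations tends to infinity. This holds for every nonzero flux $\alpha$, for fermions and bosons at any positive temperature, and for the zero-temperature insulator, with at most countably many field magnitudes excepted.
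\end{abstract}

\maketitle

\section{Introduction}

The Hall response of a lattice has two regimes. They are separated by the field $F_{cr}=2\pi|\alpha|J$, where $\alpha$ is the Peierls phase and $J$ the hopping energy, at which the drift velocity reaches the largest band velocity. Linear response theory belongs to the weak-field side, and there the Hall current of a square lattice does not depend on the direction of the field. Cold atoms in optical lattices reach the other side. For this case Kolovsky used a master equation with a single relaxation rate $\gamma$ \cite{Kol11,Kol13}. Simulating it for $\alpha=0.1$ and $\gamma=0.1J$, he found that the strong-field Hall current is inverted near the lattice diagonal \cite{Kol13}. This observation raises three questions: (i) what determines the sign of the current; (ii) how the effect depends on the flux and on the equilibrium state; (iii) whether the diagonal is the only direction near which it occurs.

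Several ingredients of an answer are known. For a rational direction of the field the eigenstates, called Landau-Stark states, form a ladder of bands \cite{Naka95,KCM12,KM14}. Reference~\cite{KCM12} estimated their widths by perturbation theory, and showed that classical transporting islands disappear when a component of the field exceeds $F_{cr}$. A sign-changing Hall field was found from the kinetic equation for superlattices in a weak magnetic field \cite{Shme97}. More recently, the semiclassical current of an isolated band without magnetic field was written as a sum of resonant terms over lattice vectors, which gives rose-shaped angular patterns \cite{Phon23,DeBe23}. In that theory the harmonics of the band are input data. To our knowledge none of these works determines the inversions in a quantizing magnetic field.

In this work we answer the three questions analytically. The main result is Theorem~\ref{th2}: above $F_{cr}$, and outside a countable set of field magnitudes, the Hall current is inverted arbitrarily many times in \emph{every} interval of orientations once $\gamma$ is small enough. Without the magnetic field there are only eight inversions on the whole circle.

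The argument has two parts. In Sec.~\ref{sec2} we find the current near a rational direction (Theorem~\ref{th1}), and obtain the inversion of Ref.~\cite{Kol13} in closed form. In Sec.~\ref{sec3} we prove that a dense set of these resonances change sign. All statements refer to the infinite lattice, and none relies on numerics.

\section{Diffusive Hall current near a rational direction}
\label{sec2}

\subsection{The model}

We take the model of Ref.~\cite{Kol13} with $J_x=J_y=J$, set $\hbar$ and the lattice period to unity, and assume $0<|\alpha|\le1/2$. The hopping operators
$U|l,m\rangle=e^{2\pi i\alpha m}|l+1,m\rangle$ and $V|l,m\rangle=|l,m+1\rangle$ obey $UV=\omega VU$, where $\omega=e^{2\pi i\alpha}$. For $k=(l,m)$ put $W_k=e^{-i\pi\alpha lm}U^lV^m$. If ${\bf X}$ is the position operator, then
\begin{equation}
W_kW_{k'}=e^{i\pi\alpha\,k\wedge k'}W_{k+k'}\;,\qquad [{\bf X},W_k]=kW_k\;,\qquad k\wedge k'=lm'-ml'\;.
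\end{equation}
The Hamiltonian and the current operator are
\begin{equation}
H=H_0+{\bf F}\cdot{\bf X}\;,\qquad H_0=-\frac J2\Omega\;,\qquad \Omega=\sum_eW_e\;,\qquad \hat{\bf v}=i[{\bf X},H_0]\;,
\end{equation}
where $e$ runs over the four unit vectors and ${\bf F}=F(\sin\theta,\cos\theta)$. The density matrix obeys
\begin{equation}
\dot\rho=-i[H,\rho]-\gamma(\rho-\rho_0)\;,\qquad \rho_0=f(H_0)\;.
\end{equation}
We allow three kinds of equilibrium:
\begin{enumerate}
\item[(a)] the Fermi-Dirac function with any $T>0$ and any chemical potential $\mu$;
\item[(b)] the Bose-Einstein function with $T>0$ and $\mu$ below the spectrum of $H_0$;
\item[(c)] the Fermi step at $T=0$, with $\mu$ in a gap that has spectrum on both sides.
\end{enumerate}

Following Ref.~\cite{Bell94} we work with operators $A=\sum_kA_kW_k$, the trace per site $\tau(A)=A_0$, and the norm $\|A\|_2^2=\tau(A^*A)=\sum_k|A_k|^2$. We call $A$ smooth if $A_k$ decays faster than any power. The map ${\cal L}=[H,\cdot\,]$ is multiplication of $A_k$ by ${\bf F}\cdot k$ plus a bounded self-adjoint operator. Hence it is self-adjoint, $\|(\gamma+i{\cal L})^{-1}\|\le1/\gamma$, and the stationary state is unique in this space. The stationary state, the current and the Hall current are
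\begin{equation}
\label{stat}
\bar\rho=\gamma(\gamma+i{\cal L})^{-1}\rho_0\;,\qquad \bar{\bf v}=\tau(\bar\rho\,\hat{\bf v})\;,\qquad
\bar v_\perp=\bar v_x\cos\theta-\bar v_y\sin\theta\;.
\end{equation}
The last definition is that of Ref.~\cite{Kol13}. The substitutions $W_{l,m}\to W_{-m,l}$ and $W_{l,m}\to W_{-l,m}$ give
\begin{equation}
\label{sym}
\bar v_\perp(\theta+\pi/2,\alpha)=\bar v_\perp(\theta,\alpha)=-\bar v_\perp(-\theta,-\alpha)\;.
\end{equation}

Let $\rho_k$ denote the coefficients of the equilibrium state $\rho_0$. They decay exponentially, because $f$ is analytic near the spectrum \cite{Comb73}. The linear maps $W_{l,m}\to W_{-l,m}$ and $W_{l,m}\to W_{m,l}$ reverse products and fix $H_0$, so they fix $f(H_0)$. Thus $\rho_k$ has all symmetries of the square and is real. With $s_n=\sin\pi\alpha n$, the relation $[H_0,\rho_0]=0$ reads
\begin{equation}
\label{rec}
s_m(\rho_{l+1,m}-\rho_{l-1,m})=s_l(\rho_{l,m+1}-\rho_{l,m-1})\;.
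\end{equation}

\subsection{Landau-Stark states}

Let $K$ be a lattice vector with coprime components, and let ${\bf F}$ have the direction $\theta_K$ defined by $K=|K|(\cos\theta_K,-\sin\theta_K)$. Then ${\bf F}\cdot k=\Delta\,K\wedge k$ with $\Delta=F/|K|$. We put $\lambda=J/2\Delta$ and assume
\begin{equation}
\label{cond}
\max(|F_x|,|F_y|)>F_{cr}\;,\qquad\mbox{equivalently}\qquad g:=1-\frac{4\pi|\alpha|\lambda}{\max_i|K_i|}>0\;.
\end{equation}

Choose $K'$ with $K\wedge K'=1$, and set $Z=W_K$, $S=W_{K'}$. If $k=nK+\nu K'$, then $W_k$ equals $S^\nu Z^n$ up to a phase. For each quasimomentum $\kappa$ these operators are represented on $\ell^2(\mathbb Z)$ by
\begin{equation}
\pi_\kappa(S)|\nu\rangle=|\nu+1\rangle\;,\qquad \pi_\kappa(Z)|\nu\rangle=e^{i(\kappa+2\pi\alpha\nu)}|\nu\rangle\;.
\end{equation}
The family $\pi_\kappa(A)$ determines $A$. The Hamiltonian becomes $\Delta\,h(\kappa)$, where
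\begin{equation}
\label{fiber}
h(\kappa)=\hat\nu-\lambda\pi_\kappa(\Omega)\;,\qquad S^*h(\kappa)S=h(\kappa+2\pi\alpha)+1\;.
\end{equation}
This is the usual reduction to one dimension \cite{Naka95,KCM12}. We need to know that the bands never touch.

\begin{lemma}
\label{ladder}
Under condition (\ref{cond}) the eigenvalues of $h(\kappa)$ are $\nu+\varepsilon(\kappa+2\pi\alpha\nu)$, $\nu\in\mathbb Z$. They are simple and at least $g$ apart. The function $\varepsilon$ and a normalized eigenvector $\psi$ for $\nu=0$ are $2\pi$-periodic in $\kappa$ and real analytic in $(\kappa,\lambda)$, including $\lambda=0$. There is a smooth unitary $B$ with
\begin{equation}
\label{normal}
B^*HB={\bf F}\cdot{\bf X}+D\;,\qquad D=\Delta\sum_n\varepsilon_nZ^n\;,\qquad \varepsilon(\kappa)=\sum_n\varepsilon_ne^{in\kappa}\;.
\end{equation}
\end{lemma}

\noindent{\it Proof.} We raise the coupling from $0$ to $\lambda$. Suppose that at a coupling $\lambda'\le\lambda$ the eigenvalues are simple and have the stated form, as they do at $\lambda'=0$. Then $\varepsilon'=-\lambda'\langle\psi|\partial_\kappa\pi_\kappa(\Omega)|\psi\rangle$.

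The derivative $\partial_\kappa$ multiplies $\pi_\kappa(W_k)$ by $in$. If $K_j$ is the component of $K$ of largest modulus, then $n=(k_j-\nu K'_j)/K_j$. The term with $\nu$ contributes a multiple of $\langle\psi|[\hat\nu,h]|\psi\rangle=0$. The term with $k_j$ involves only two hopping operators. Therefore $|\varepsilon'|\le2\lambda'/|K_j|$, and adjacent eigenvalues differ by at least $1-2\pi|\alpha|\max|\varepsilon'|\ge g$.

Since $\|\Omega\|\le4$, analytic perturbation theory \cite{Kato} now continues all eigenvalues, as simple ones, to couplings within $g/8$ of $\lambda'$. Periodicity persists, and so does the ladder form, by Eq.~(\ref{fiber}). Finitely many such steps reach $\lambda$.

Let ${\cal P}$ be the eigenprojection for $\nu=0$. The solution of $\partial_\lambda\psi=[\partial_\lambda{\cal P},{\cal P}]\psi$ with $\psi|_{\lambda=0}=|0\rangle$ is a normalized, periodic and analytic eigenvector \cite{Kato}. Write $\psi=\sum\beta_{n\nu}e^{in\kappa}|\nu\rangle$. The coefficients decay rapidly in $n$ by analyticity. They decay rapidly in $\nu$ because $\pi_\kappa(\Omega)$ is banded, so that the eigenvalue equation bounds every $\|\hat\nu^p\psi\|$. Put $B=\sum\beta_{n\nu}S^\nu Z^n$. Then $\pi_\kappa(B)|\nu\rangle=S^\nu\psi(\kappa+2\pi\alpha\nu)$ is the $\nu$th eigenvector of $h(\kappa)$. Hence $B$ is unitary and Eq.~(\ref{normal}) holds. \proofend

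\subsection{Shape of the resonance}

Define the equilibrium population of the band, and its overlaps with the dispersion, by
\begin{equation}
r(\kappa)=\langle\psi|\pi_\kappa(\rho_0)|\psi\rangle=\sum_nr_ne^{in\kappa}\;,\qquad c_n=\varepsilon_n^*r_n\;.
\end{equation}
We now turn the field to the direction $\theta=\theta_K+\phi$ and introduce the detuning $x=F|K|\sin\phi/\gamma$.

\begin{theorem}
\label{th1}
Fix $K$ and $F$ satisfying (\ref{cond}). As $\gamma\to0$, uniformly for bounded $x$ and $|\phi|<\pi/2$,
\begin{equation}
\label{shape}
\bar v_\perp={\cal J}_K(x)+O(\gamma)\;,\qquad
{\cal J}_K(x)=2F\sum_{n\ge1}\frac{n\,{\rm Im}\,c_n-n^2x\,{\rm Re}\,c_n}{1+n^2x^2}\;.
\end{equation}
\end{theorem}

\noindent{\it Proof.} The turned field is ${\bf F}+\boldsymbol\delta$, where $|\boldsymbol\delta|=O(\gamma)$ and $\boldsymbol\delta\cdot K=\gamma x$. We have $B^*{\bf X}B={\bf X}+{\bf A}$ with the smooth operator ${\bf A}=B^*[{\bf X},B]$. After conjugation by $B$ the Liouvillian is
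\[
\tilde{\cal L}={\cal L}_0+[\boldsymbol\delta\cdot({\bf X}+{\bf A}),\cdot\,]\;,\qquad {\cal L}_0=[{\bf F}\cdot{\bf X}+D,\cdot\,]\;.
\]
On an operator $S^\nu a(Z)$, with $Z=e^{i\kappa}$, the map ${\cal L}_0$ multiplies $a$ by $\Delta[\nu+\varepsilon(\kappa+2\pi\alpha\nu)-\varepsilon(\kappa)]$. This factor vanishes for $\nu=0$. For $\nu\ne0$ its modulus is at least $g\Delta$, and its derivatives are bounded uniformly in $\nu$. Let $\Pi$ be the projection on $\nu=0$. Then ${\cal L}_0$ has a continuous inverse on the smooth operators annihilated by $\Pi$.

Put $\tilde\rho_0=B^*\rho_0B$, so that $\Pi\tilde\rho_0=\sum r_nZ^n$, and define
\[
Y=\sum_n\frac{r_nZ^n}{1+inx}\;,\qquad R=\gamma(1-\Pi)\tilde\rho_0-i[\boldsymbol\delta\cdot{\bf A},Y]\;.
\]
Then $(\gamma+i\tilde{\cal L})Y=\gamma\tilde\rho_0-R$. Functions of $Z$ commute, so $\Pi[{\bf A},Y]=[\Pi{\bf A},Y]=0$ and hence $\Pi R=0$. Thus $Y_1=(i{\cal L}_0)^{-1}R$ is smooth, with $\|Y_1\|_2$ and $\|[{\bf X},Y_1]\|_2$ of order $\gamma$. It follows that
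\[
\|(\gamma+i\tilde{\cal L})(Y+Y_1)-\gamma\tilde\rho_0\|_2=O(\gamma^2)\;.
\]
The resolvent bound gives $\|B^*\bar\rho B-Y\|_2=O(\gamma)$.

Next, $B^*\hat{\bf v}B=i[{\bf X}+{\bf A},{\bf F}\cdot{\bf X}+D]=i[{\bf X},D]-i{\cal L}_0{\bf A}$. The last term does not contribute to the trace with $Y$, since ${\cal L}_0Y=0$. Therefore
\[
\bar{\bf v}=K\Delta\sum_n\frac{-in\,c_n}{1+inx}+O(\gamma)\;.
\]
Projecting on the Hall direction and pairing $n$ with $-n$ gives Eq.~(\ref{shape}). \proofend

\medskip
Equation (\ref{shape}) involves no expansion in $\alpha$ or $J/F$. It is a sum of Lorentzians and of Esaki-Tsu curves \cite{Esak70}, the latter describing Bloch oscillations in the Landau-Stark band driven by the small component of the field along $K$. Complex conjugation maps $\alpha$ to $-\alpha$ and $c_n$ to $c_n^*$. So the Lorentzian part is odd in the flux and the Esaki-Tsu part is even.

By dominated convergence the wings of the resonance obey
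\begin{equation}
\label{wings}
\lim_{x\to\pm\infty}x{\cal J}_K(x)=-FC_K\;,\qquad C_K=2\sum_{n\ge1}{\rm Re}\,c_n=\langle\varepsilon r\rangle-\langle\varepsilon\rangle\langle r\rangle\;,
\end{equation}
where the brackets denote averages over $\kappa$. Hence \emph{if $C_K\ne0$, the Hall current has opposite signs on the two sides of $\theta_K$}, at angular distances of order $\gamma$. By Lemma~\ref{ladder}, $C_K$ is real analytic in $\lambda$ on the whole interval (\ref{cond}), including $\lambda=0$.

\subsection{Strong fields}

Let $K=(l,m)$ with $l,m\ge1$, and put $M=l+m$. In the Rayleigh-Schr\"odinger series for $\varepsilon$, a term of order $\lambda^p$ is a product of lattice walks of total length $p$, each starting and ending on the line $K\wedge k=0$. It contributes to $\varepsilon_n$ if the total displacement is $nK$. This requires $p\ge|n|M$ and $p\equiv nM$ modulo 2. For $n=1$ and $p=M$ only single monotone paths $0=k_0,k_1,\dots,k_M=K$ remain. They do not touch the line in between, because $l$ and $m$ are coprime. Thus the harmonics with $|n|\ge2$ are $O(\lambda^{2M})$, and
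\begin{equation}
\label{paths}
\varepsilon_1=-\lambda^Mt_K+O(\lambda^{M+2})\;,\quad t_K=e^{-i\pi\alpha lm}P_K(\omega)\;,\quad
P_K(z)=\sum_{\rm paths}z^{a}\prod_{j=1}^{M-1}\frac1{K\wedge k_j}\;.
\end{equation}
Here $a$ is the sum of the heights of the horizontal steps. The order of $\varepsilon_1$ agrees with the band widths of Ref.~\cite{KCM12}. Reversing a path, $k_j\to K-k_{M-j}$, changes the sign of each denominator and replaces $a$ by $lm-a$. So $t_K$ is real for odd $M$ and imaginary for even $M$.

To first order $B=1+\lambda B_1$, with $B_1=\sum_eW_e/(K\wedge e)=-B_1^*$. Taking the coefficient of $W_K$ in $\rho_0+\lambda[\rho_0,B_1]$, we find $r_1=\rho_K+2i\lambda Q_K+O(\lambda^2)$, where
\begin{equation}
\label{Q}
Q_K=\frac{s_m}{m}(\rho_{l+1,m}+\rho_{l-1,m})+\frac{s_l}{l}(\rho_{l,m+1}+\rho_{l,m-1})\;.
\end{equation}
Consequently
\begin{equation}
\label{lead}
C_K=O(\lambda^{M+2})-\begin{cases}2\lambda^M\,t_K\,\rho_K\;,&M\ \mbox{odd},\\ 4\lambda^{M+1}\,({\rm Im}\,t_K)\,Q_K\;,&M\ \mbox{even}.\end{cases}
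\end{equation}

Two cases can be evaluated in closed form. For the axis $K=(1,0)$, the second-order contributions of $\nu=\pm1$ cancel, so $\varepsilon=-2\lambda\cos\kappa+O(\lambda^3)$. The terms with $K\wedge e=0$ are absent from $B_1$, so $r_1=\rho_{1,0}+4i\lambda s_1\rho_{1,1}+O(\lambda^2)$. This gives
\begin{equation}
\label{axis}
{\cal J}_{(1,0)}(x)=\frac{J\rho_{1,0}\,x-2J^2s_1\rho_{1,1}/F}{1+x^2}+O(F^{-2})\;.
\end{equation}
For $K=(1,q)$, the path whose horizontal step is at height $j$ has weight $(-1)^{q-j}z^j/j!(q-j)!$. Hence $t_K=(2is_1)^q/q!$, and for odd $q$
\begin{equation}
\label{oddq}
{\cal J}_{(1,q)}(x)=(-1)^{(q-1)/2}\,\frac{2F\lambda^{q+1}}{q!}\left[\frac{(2s_1)^q\rho_{1,q}}{1+x^2}+O(\lambda)\right]\;.
\end{equation}
The case $q=1$ is the diagonal. Together with Eqs.~(\ref{sym}) and (\ref{axis}) it yields
\begin{equation}
\label{invert}
\lim_{\gamma\to0}\bar v_\perp=\frac{2J^2\rho_{1,1}\sin\pi\alpha}{F}\times
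\begin{cases}-1\;,&\theta=0\\+1\;,&\theta=\pi/4\end{cases}\quad+\;O(F^{-2})\;.
\end{equation}
This is the inversion observed in Ref.~\cite{Kol13}. At leading order the two currents are exactly opposite.

The inversion takes place at all large $F$ whenever $\rho_{1,1}\ne0$. A sufficient condition follows from writing $H_0=-J(u+u')$, with $u=(U+U^*)/2$ and $u'=(V+V^*)/2$. Since $u^2+u'^2\le2$,
\[
2\rho_{1,1}\cos\pi\alpha=\tau[\rho_0(uu'+u'u)]\ge\tau[\rho_0(H_0^2/J^2-2)]\;.
\]
Thus $\rho_{1,1}>0$ in case (c) if all occupied levels lie below $-\sqrt2J$, as the lowest Landau levels do at small flux.

\section{Alignment effects at arbitrary orientation}
\label{sec3}

\subsection{Inversions in every sector}

\begin{theorem}
\label{th2}
Let $0<|\alpha|\le1/2$, rational or irrational, and let $\rho_0$ be any equilibrium state of type (a), (b) or (c). There is an at most countable set ${\cal E}$ with the following property. Let $F\notin{\cal E}$, and let $I$ be any open interval of angles on which $\max(|F_x|,|F_y|)>F_{cr}$. Then for every $N$ there is $\gamma_0>0$ such that, for all $0<\gamma<\gamma_0$, the current $\bar v_\perp(\theta)$ changes sign at least $N$ times on $I$.
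\end{theorem}

For $F>\sqrt2F_{cr}$ every interval qualifies. The magnetic field is essential. At $\alpha=0$, Eq.~(\ref{stat}) gives $\bar v_j=J\rho_{1,0}\gamma F_j/(\gamma^2+F_j^2)$, and $\bar v_\perp$ changes sign only on the axes and diagonals, for every $\gamma$.

The theorem follows from the claim
\begin{equation}
\label{claim}
\mbox{\it the directions $\theta_K$ for which $C_K(\lambda)\not\equiv0$ are dense.}
\end{equation}
Indeed, each such $C_K$ has isolated zeros. Let ${\cal E}$ collect the corresponding values of $F$. For $F\notin{\cal E}$ choose $N$ of these directions in $I$. By Eq.~(\ref{wings}) each has a detuning $x_K$ with ${\cal J}_K(x_K){\cal J}_K(-x_K)<0$. By Theorem~\ref{th1}, for small $\gamma$ we obtain $N$ disjoint subintervals of $I$, with currents of opposite signs at the two ends of each.

The rest of this section proves (\ref{claim}). By Eq.~(\ref{sym}) it suffices to treat the octant $0<l<m$ for both signs of $\alpha$. We assume, for contradiction, that there are $0<\xi<\xi'<1$ such that
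\begin{equation}
\label{contra}
C_{(l,q)}\equiv0\qquad\mbox{for all primes $q$ and all $l$ with }\xi<l/q<\xi'\;.
\end{equation}
In Eq.~(\ref{lead}) either the band factor $t_K$ or the equilibrium factor could vanish. We treat them in turn.

\subsection{Width of the Landau-Stark band}

The sum $t_K$ has strong cancellations, and at $\alpha=0$ it vanishes. A congruence shows that it does not vanish in the cases we need.

\begin{lemma}
\label{width}
If $\omega\ne1$, then $t_{(l,q)}\ne0$ for all but finitely many primes $q$ and all $0<l<q$.
\end{lemma}

\noindent{\it Proof.} The denominator at the point $(l',m')$ is $lm'-ql'$. For $0<m'<q$ it is prime to $q$. On the bottom row it equals $-ql'$, and on the top row $q(l-l')$. At intermediate points of these two rows it contains exactly one factor $q$, because $l<q$.

A path with $j$ horizontal steps on the bottom row and $j'$ on the top row visits $j+j'\le l$ such points. Hence the coefficients of $q^lP_K$ have denominators prime to $q$. Modulo $q$ only the paths with $j+j'=l$ survive, and these climb a single column. Therefore
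\begin{equation}
\label{congr}
q^lP_K(z)\equiv\frac{1}{l^{q-1}(q-1)!}\sum_{j=0}^l\frac{(-1)^jz^{q(l-j)}}{j!\,(l-j)!}
\equiv-\frac{(z^q-1)^l}{l!}\equiv-\frac{(z-1)^{ql}}{l!}\pmod q\;,
\end{equation}
where we used the theorems of Fermat and Wilson.

In particular $P_K$ is not the zero polynomial, which settles the case of transcendental $\omega$. Let $\omega$ be algebraic, with minimal polynomial $\Phi\in\mathbb Z[z]$. Then $\Phi(1)\ne0$. Take any prime $q$ that divides neither $\Phi(1)$ nor the leading coefficient of $\Phi$. If $P_K(\omega)=0$, the reduction of $\Phi$ modulo $q$ is a nonconstant divisor of $(z-1)^{ql}$. It then vanishes at $z=1$, contrary to the choice of $q$. \proofend

\subsection{The equilibrium state}

The automorphism $W_{l,m}\to(-1)^{l+m}W_{l,m}$ changes the sign of $H_0$. So the spectrum is symmetric. Put $f_o(E)=[f(E)-f(-E)]/2$. The coefficients $u_{l,m}$ of $f_o(H_0)$ equal $\rho_{l,m}$ for odd $l+m$, and vanish for even $l+m$.

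Let $q$ be a large prime. By Lemma~\ref{width} and Eq.~(\ref{lead}), assumption (\ref{contra}) gives $\rho_{l,q}=0$ for odd $l+q$ and $Q_{(l,q)}=0$ for even $l+q$. In the even case $\rho_{l\pm1,q}=0$, so Eq.~(\ref{Q}) gives $s_l(\rho_{l,q+1}+\rho_{l,q-1})=0$. Equation (\ref{rec}) gives $s_l(\rho_{l,q+1}-\rho_{l,q-1})=0$. After shrinking the interval $(\xi,\xi')$ slightly, we conclude that
\begin{equation}
\label{rows}
u_{l,q}=0\;,\qquad s_l\,u_{l,q\pm1}=0\qquad\mbox{for }\xi\le l/q\le\xi'\;.
\end{equation}

We propagate these zeros with the help of Eq.~(\ref{rec}), which is a discrete wave equation. Recurrences of this kind, and their solutions supported in cones, were used by Riedel in the study of the gaps of Harper's operator \cite{Ried05}.

\begin{lemma}
\label{cone}
Let $\sigma_n=n$, or $\sigma_n=\sin\pi\alpha n$ with irrational $\alpha$. Let $w_{l,m}$ decay exponentially, have the symmetries of the square, and satisfy
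\begin{equation}
\label{wave}
\sigma_m(w_{l+1,m}-w_{l-1,m})=\sigma_l(w_{l,m+1}-w_{l,m-1})\;.
\end{equation}
Let $0<\xi<\xi'<1$, and let $m_j\uparrow\infty$ with $m_{j+1}/m_j\to1$. Suppose that for each $j$, on the set $m\in\{m_j,m_j+1\}$, $\xi m_j\le l\le\xi'm_j$, the value $w_{l,m}$ depends only on the parity of $l+m$. Then $w$ has finitely many nonzero entries.
\end{lemma}

\noindent{\it Proof.} Any function of the parity of $l+m$ solves Eq.~(\ref{wave}). For $l>0$ the equation can be solved for $w_{l,m+1}$. So $w$ depends only on the parity throughout the triangle with sides of slope $\pm1$ standing on the given segment. For large $j$ this triangle contains the middle of the next segment. The two constants are therefore independent of $j$, and by the decay they are zero. Fix $\xi<\xi_1<\xi_2<\xi'$. The triangles cover all points with $\xi_1<l/m<\xi_2$ and large $m$, so $w$ vanishes in this sector.

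Now take $c$ large and consider the points with $l\ge0$ and $m-l\ge c$. If $l/m\ge\xi_2$, the equation expresses $w_{l,m}$ through $w_{l-2,m}$ and $w_{l-1,m\pm1}$. These steps lower $l$ and do not lower $m-l$. If $l/m\le\xi_1$, it expresses $w_{l,m}$ through $w_{l+2,m}$ and $w_{l+1,m\pm1}$. These steps raise $l-\xi_1m$ by at least $1-\xi_1$ and do not lower $l+m$. In both cases the iteration ends in the sector after finitely many steps, since for large $c$ the sector is too wide to be stepped over. Hence $w_{l,m}=0$ for $l\ge0$ and $m-l\ge c$.

In the octant $0\le l\le m$ the support thus lies on finitely many diagonals $m=l+d$. Suppose it is infinite, and take the largest $d$ whose diagonal has infinitely many nonzero entries. For large $l$, Eq.~(\ref{wave}) at the point $(l,l+d+1)$ reads
\[
\sigma_{l+d+1}\,w_{l+1,l+d+1}=-\sigma_l\,w_{l,l+d}\;.
\]
So $|\sigma_l\sigma_{l+1}\cdots\sigma_{l+d}\,w_{l,l+d}|$ is eventually a nonzero constant. This contradicts the exponential decay, because $|\sigma_n|\le|n|$. \proofend

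\medskip
We apply the lemma with $m_j$ derived from the primes. By the prime number theorem for arithmetic progressions, the ratio of consecutive primes tends to one, also within a class $q\equiv1$ modulo a fixed integer.

We shall also use the following property of $f_o$. In cases (a) and (b) it is meromorphic, with simple poles at $\pm\mu+i\zeta_n$, where $\zeta_n$ are the Matsubara frequencies. \emph{All residues are real and of one sign}, negative for fermions and positive for bosons.

\subsection{Irrational flux}

Here $s_l\ne0$ for $l\ne0$. By Eq.~(\ref{rows}) and Lemma~\ref{cone}, $u$ has finite support.

Any finitely supported symmetric solution $w$ of Eq.~(\ref{rec}) represents a polynomial in $H_0$. Indeed, let $d$ be the largest value of $|l|+|m|$ on the support. At the points with $l,m\ge1$ and $l+m=d+1$ the recurrence gives $s_mw_{l-1,m}=s_lw_{l,m-1}$. So the outer layer is determined by $w_{d,0}$. The operator $H_0^d$ gives a symmetric solution with a nonzero coefficient at $(d,0)$. Subtracting a multiple of it removes the layer, and we proceed by induction.

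Thus $f_o$ coincides with a polynomial on the spectrum. The spectrum is infinite, since the powers of $H_0$ are linearly independent. In cases (a) and (b) the identity theorem makes $f_o$ a polynomial, although it has poles. In case (c), $f_o$ takes finitely many values, so the polynomial is constant. But $f_o=1/2$ at the bottom of the spectrum and $f_o=-1/2$ at the top. This contradiction proves (\ref{claim}) for irrational $\alpha$.

\subsection{Rational flux}

Let $\alpha$ have denominator $b\ge2$. Now $s_l$ vanishes on every $b$th column, and Lemma~\ref{cone} does not apply to $u$. We apply it to an auxiliary function instead.

In the Bloch decomposition $U$ and $V$ are $b\times b$ matrices with $U^b=z_1$ and $V^b=z_2$, and $\tau$ is the average of ${\rm tr}/b$ over $z_j=e^{i\kappa_j}$. Chambers' relation \cite{Cham65} states that
\begin{equation}
\label{chambers}
\det(E+t_1U+t_2U^*+t_3V+t_4V^*)=p(E;t_1t_2,t_3t_4)-(-1)^b\big(t_1^bz_1+t_2^bz_1^*+t_3^bz_2+t_4^bz_2^*\big)\;,
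\end{equation}
where $p$ is independent of $z_1,z_2$ and symmetric in its last two arguments. It holds because the determinant has degree $b$ and is invariant under $U\to\omega U$ and under $V\to\omega V$.

At $t_j=J/2$ the determinant is $p(E)-c_0y$, with $c_0=(-J/2)^b$ and $y=2\cos\kappa_1+2\cos\kappa_2$. The logarithmic derivatives with respect to the $t_j$ are the traces ${\rm tr}[(E-H_0)^{-1}W_e]$. Integrating them against $f_o$ around the spectrum, we get
\begin{equation}
\label{chi}
{\rm tr}[f_o(H_0)W_e]=G(y)+c\,W_e^b\,\chi(y)\;,\qquad \chi(y)=\frac1{2\pi i}\oint\frac{f_o(E)\,dE}{p(E)-c_0y}\;.
\end{equation}
Here $W_e^b$ is one of the scalars $z_j,z_j^*$. The constant $c\ne0$ and the function $G$ are the same for all four $e$.

Let $G_{l,m}$ and $\chi_{l,m}$ be the Fourier coefficients of $G(y)$ and $\chi(y)$ in $(\kappa_1,\kappa_2)$. Multiply Eq.~(\ref{chi}) by $z_1^lz_2^m$ and average. This shows that $u$ vanishes at $b(l,m)+e$ exactly when $G_{l,m}+c\chi_{(l,m)+e}=0$.

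Take a large prime $q=bm+1$ and $l$ with $bl/q$ inside $(\xi,\xi')$. Since $s_{bl\pm1}\ne0$, Eq.~(\ref{rows}) says that $u$ vanishes at $(bl,bm+1)$ and at $(bl\pm1,bm)$. Hence
\[
\chi_{l-1,m}=\chi_{l+1,m}=\chi_{l,m+1}\;.
\]
So on a segment of the rows $m$ and $m+1$ the coefficients depend only on the parity.

The coefficients $\chi_{l,m}$ have the symmetries of the square. They decay exponentially, because $\chi$ is analytic on $[-4,4]$. The identity $\sin\kappa_2\,\partial_{\kappa_1}\chi(y)=\sin\kappa_1\,\partial_{\kappa_2}\chi(y)$ is Eq.~(\ref{wave}) with $\sigma_n=n$. By Lemma~\ref{cone} only finitely many coefficients are nonzero. Setting $\kappa_2=0$, we see that $\chi$ is a polynomial in $y$. It remains to show that it is not.

In cases (a) and (b) we expand the contour to infinity, passing between the poles $E_n$ of $f_o$, where $f_o$ is bounded. As $b\ge2$, this gives the convergent series
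\[
\chi(y)=-\sum_n\frac{{\rm Res}_{E_n}f_o}{p(E_n)-c_0y}\;.
\]
The residues have one sign, so the poles in $y$ cannot cancel. Thus $\chi$ is not a polynomial.

In case (c), $2f_o=1_{E<\mu}+1_{E<-\mu}-1$, and the constant does not contribute to Eq.~(\ref{chi}) because $b\ge2$. We open the contours into vertical lines. Let $E_j$ now denote the real roots of $p(E)=c_0y$, where $|y|\le4$. Then
\begin{equation}
\frac{d^n\chi}{dy^n}=\frac{n!\,c_0^n}{4\pi}\sum_\pm\int_{-\infty}^\infty d\zeta\prod_{j=1}^b(\pm\mu-E_j+i\zeta)^{-n-1}\;.
\end{equation}
For real $d\ne0$, the function $(d+i\zeta)^{-2}$ is the Fourier transform of $|t|e^{-dt}$ restricted to the half-line $dt>0$. For odd $n$ each integral is therefore $2\pi$ times the value at $t=0$ of a convolution of such nonnegative functions. There are roots on both sides of $\mu$ and of $-\mu$, so both half-lines occur, and this value is strictly positive. Hence no odd derivative of $\chi$ vanishes, and $\chi$ is not a polynomial.

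Assumption (\ref{contra}) is thus impossible for every nonzero flux. This proves (\ref{claim}) and Theorem~\ref{th2}. \proofend

\section{Conclusions}

We have analyzed the orientation dependence of the diffusive Hall current above the critical field. First we considered a rational direction. The Landau-Stark bands do not touch there, and for weak relaxation the current has a resonance of angular width proportional to $\gamma$, with the profile (\ref{shape}). At strong fields the currents on the axis and on the diagonal are opposite, Eq.~(\ref{invert}), which accounts for the inversion found numerically in Ref.~\cite{Kol13}.

Next we proved that, for a dense set of directions, the two wings of the resonance have opposite signs. An arbitrarily small rotation of the field can therefore invert the current, provided the relaxation is weak enough. The simulations of Ref.~\cite{Kol13} showed little difference between a rational direction and a nearby irrational one. This agrees with our result, since directions closer than about $\gamma/F|K|$ lie within the same resonance.

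Some limitations should be stated. Theorem~\ref{th2} concerns the full transverse current (\ref{stat}), and the wings used in its proof are even in the flux. For the part that is odd in the flux we have the explicit signs (\ref{axis})--(\ref{invert}), but no statement about every sector. We do not give a rate at which the number of inversions grows, and we do not know whether the set ${\cal E}$ is empty. Finally, below $F_{cr}$ the bands may touch, so the continuation from strong fields is not available and the question remains open.

\end{document}
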